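\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\calclayout

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\rD}{\mathrm D}
\newcommand{\rH}{\mathrm H}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

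\title[Equivariant Pfaffian cubics via scrolls]{Equivariant geometry of Pfaffian cubic fourfolds via quartic scrolls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"ohning, von Bothmer, and Tschinkel found actions of a finite group on smooth cubic fourfolds which are stably linearizable and have an equivariantly associated K3 surface, yet are not linearizable. We give a short proof of their theorem that does not use homological projective duality.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $X\subset \bP^5$ be a smooth cubic fourfold over an algebraically closed field $k$ of characteristic zero. A K3 surface can be associated with $X$ through
\begin{itemize}
\item the Hodge structure on $\rH^4(X,\bZ)$, when $k=\bC$,
\item the {\em Kuznetsov component} $\cA_X$ of the derived category $\rD^b(X)$, or
\item the variety of lines $F_1(X)$.
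\end{itemize}
The existence of such a surface has been proposed as a criterion for rationality, see, e.g., \cite{Kuz10}; counterexamples of large discriminant have recently been announced in \cite{Ope26}. With a group action, the analog of rationality is {\em linearizability}, and the criterion fails already for Pfaffian cubics. Our purpose is to give a short proof of this result of B\"ohning, von Bothmer, and Tschinkel:

\begin{theo}[{\cite[Theorem 1]{BvBT}}]
\label{thm:main}
There are a finite group $G$, a smooth Pfaffian cubic fourfold $X$ with a generically free regular $G$-action, and a K3 surface $S$ with an embedding $G\hookrightarrow\Aut(S)$, such that
\begin{itemize}
\item $X$ is not $G$-birational to $\bP^4$, for any projectively linear action,
\item $X\times\bP^1$, where $G$ acts trivially on $\bP^1$, is $G$-birational to $\bP(V)$ for a linear representation $V$ of $G$,
\item $\cA_X$ and $\rD^b(S)$ are $G$-equivalent,
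\item $F_1(X)$ and the Hilbert square $S^{[2]}$ are $G$-birational.
\end{itemize}
\end{theo}

In Theorem~\ref{thm:precise} we obtain the refined statement of \cite{BvBT} as well: it covers every smooth member of an explicit family, and includes a comparison of Hodge structures.

The hard assertion is the third. In \cite{BvBT} it is derived from Kuznetsov's homological projective duality between $\Gr(2,6)$ and a noncommutative resolution of the Pfaffian hypersurface \cite{Kuz06}; a weaker form is derived from the work of Ouchi \cite{Ouc21}, which rests on stability conditions. Addington and Lehn \cite[Section 2]{AL17} reproved Kuznetsov's equivalence, without group actions, using a family of quartic scrolls on $X$ that goes back to Fano. They assume that $X$ contains no plane and $S$ no line, and use this both to construct a flat family and to distinguish its members. However, every cubic in the family of \cite{BvBT} contains a plane (Remark~\ref{rema:plane}).

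We take from Addington and Lehn the family of scrolls and their way of checking full faithfulness. The following changes remove the genericity assumptions, together with most of the remaining machinery.
\begin{itemize}
\item We treat all scrolls, including the degenerate ones, as complete intersections in $\bP^1\times\bP^5$. Flatness is then a dimension count, and a Koszul complex replaces the theory of determinantal schemes.
\item A single fact about pencils of skew forms, Lemma~\ref{lemm:span}, both distinguishes the scrolls and shows that the map $S^{[2]}\dashrightarrow F_1(X)$ of Beauville and Donagi \cite{BD85} is birational.
\item Essential surjectivity is checked on points of $X$, without Hochschild homology.
\end{itemize}
Beyond textbook material, the proof of Theorem~\ref{thm:main} uses only the Bondal--Orlov criterion for full faithfulness and the fact that $F_1(X)$ is an irreducible fourfold. For the Hodge structures we restrict to open subsets, instead of deforming equivariantly as in Hassett's appendix to \cite{BvBT}. The examples and the stable linearization in Section~\ref{sect:examples} are those of \cite{BvBT}; we include proofs, all of which can be checked by hand.

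\section{Derived categories}
\label{sect:derived}

\subsection*{Notation}
Projective spaces parametrize lines, and $k_x$ is the skyscraper sheaf of a point $x$. An object is {\em acyclic} if all its hypercohomology vanishes. In this section, $\iota\colon X\hookrightarrow\bP^5$ is any smooth cubic fourfold, and
$$
\cA_X:=\{E\in\rD^b(X)\mid \Ext^*(\cO_X(i),E)=0 \text{ for } i=0,1,2\}.
$$
Since $\cO_{\bP^5}(m)$ is acyclic for $-5\le m\le -1$, restriction gives
\begin{equation}
\label{eqn:res}
\rH^*(\bP^5,\cO(n))\simeq \rH^*(X,\cO_X(n)),\qquad |n|\le 2.
\end{equation}

For a smooth projective variety $S$ and a coherent sheaf $\cE$ on $S\times X$, let $\Phi_{\cE}\colon\rD^b(S)\to\rD^b(X)$ be the Fourier--Mukai functor. If $G$ acts on $S$ and $X$, then a linearization of $\cE$ for the diagonal action gives isomorphisms
$$
g_*\circ\Phi_{\cE}\simeq \Phi_{(g,g)_*\cE}\circ g_*\simeq\Phi_{\cE}\circ g_*,\qquad g\in G,
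$$
compatible with the group law. Thus an equivalence $\rD^b(S)\simeq \cA_X$ with a $G$-linearized kernel is a $G$-equivalence.

\subsection*{Duality}
The next lemma is due to Kuznetsov; the argument follows \cite[Section 4]{KM09}.

\begin{lemm}
\label{lemm:dual}
For $E,F\in\cA_X$, we have $\Ext^i(E,F)\simeq\Ext^{2-i}(F,E)^*$.
\end{lemm}

\begin{proof}
Beilinson's exceptional sequence $\cO(-3),\dots,\cO(2)$ on $\bP^5$ is full, so $\iota_*E\in\langle\cO(-3),\cO(-2),\cO(-1)\rangle$. Hence $\Ext^*(\iota^*\iota_*E(3),F)=0$, where $\iota^*$ is the derived pullback. The standard triangle
$$
\iota^*\iota_*E(3)\to E(3)\to E[2]
$$
for a divisor \cite[Corollary 11.4]{Huy06} and Serre duality on $X$ now give
\[
\Ext^i(E,F)\simeq\Ext^{i+2}(E(3),F)\simeq\Ext^{2-i}(F,E)^*.\qedhere
\]
\end{proof}

\subsection*{Families of surfaces}
The criterion of Bondal and Orlov \cite[Proposition 7.1]{Huy06} says that a Fourier--Mukai functor $\Phi\colon\rD^b(S)\to\rD^b(X)$ is fully faithful if, for all points $s,t\in S$, one has $\Hom(\Phi(k_s),\Phi(k_s))=k$ and
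$$
\Ext^i(\Phi(k_s),\Phi(k_t))=0\quad\text{whenever } s\ne t \text{ or } i\notin[0,\dim S].
$$

\begin{prop}
\label{prop:crit}
Let $S$ be a smooth connected projective surface and $\Gamma\subset S\times X$ a closed subscheme, flat over $S$, with two-dimensional fibers $\Gamma_s$. Write $\cI_\Gamma$ and $\cI_s\subset\cO_X$ for the ideal sheaves. Assume that
\begin{itemize}
\item[(a)] $\cI_s(1)\in\cA_X$ for all $s$,
\item[(b)] $\Gamma_t\not\subset\Gamma_s$ for $s\ne t$,
\item[(c)] $[\Gamma_s]^2=10$ for some $s$.
\end{itemize}
Then the functor $\Phi$ with kernel $\cI_\Gamma\otimes\cO_X(1)$ is an equivalence $\rD^b(S)\simeq\cA_X$.
\end{prop}

Step 1 below is the argument of \cite[Proposition 3]{AL17}. Step 2 applies a splitting argument of Bridgeland \cite{Bri99} to a complex studied in \cite[Section 1]{AL17} and \cite{Ouc17}.

\begin{proof}
By flatness, $\Phi(k_s)=\cI_s(1)$. By (a) and base change, the derived pushforward of $\cI_\Gamma\otimes\cO_X(n)$ to $S$ vanishes for $|n|\le1$. By the projection formula, $\Phi$ takes values in $\cA_X$.

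\medskip
\noindent{\em Step 1: $\Phi$ is fully faithful.}
By (a), the quadratic polynomial $\chi(\cO_{\Gamma_s}(n))$ has values $0,1,6$ at $n=-1,0,1$, so it equals $(n+1)(2n+1)$. For $s$ as in (c), Serre duality and Riemann--Roch give
\begin{align*}
\chi(\cI_s,\cI_s)&=\chi(\cO_X,\cI_s)-\chi(\cO_{\Gamma_s},\cO_X)+\chi(\cO_{\Gamma_s},\cO_{\Gamma_s})\\
&=0-\chi(\cO_{\Gamma_s}(-3))+[\Gamma_s]^2=0.
\end{align*}
By flatness, $\chi(\cI_s,\cI_t)=0$ for all $s,t$.

As $\Gamma_s$ has codimension two, every map $\cI_s\to\cO_X$ is a scalar multiple of the inclusion. Thus $\Hom(\cI_s,\cI_t)$ is $k$ for $s=t$, and zero for $s\neq t$, by (b). By Lemma~\ref{lemm:dual}, $\Ext^i(\cI_s,\cI_t)$ vanishes for $i\notin[0,2]$. If $s\ne t$, it vanishes for $i=2$ by the same lemma, and then for $i=1$ because $\chi(\cI_s,\cI_t)=0$. The Bondal--Orlov criterion applies.

\medskip
\noindent{\em Step 2: $\Phi$ is essentially surjective.}
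Let $\cB$ be the essential image of $\Phi$ and $\cB^\perp$ its right orthogonal in $\cA_X$. Since $\Phi$ has a right adjoint, each $E\in\cA_X$ fits into a triangle $B\to E\to B'$, with $B\in\cB$ and $B'\in\cB^\perp$. Lemma~\ref{lemm:dual} gives $\Ext^1(B',B)=0$, so $E\simeq B\oplus B'$. We have to show that $\cB^\perp=0$.

For $x\in X$, consider the exact Koszul complex on $\bP^5$
$$
0\to\cO(-3)\to\cO(-2)^5\to\cO(-1)^{10}\to\cO^{10}\to\cO(1)^5\to\cO(2)\to k_x\to0.
$$
After a twist by $\cO(-i)$, $i=0,1,2$, its first three terms are acyclic, hence so is the complex formed by the last four. By \eqref{eqn:res}, the complex
$$
P_x:=[\cO_X^{10}\to\cO_X(1)^5\to\cO_X(2)\to k_x],
$$
with $k_x$ in degree $0$, belongs to $\cA_X$. By the definition of $\cA_X$,
\begin{equation}
\label{eqn:point}
\Ext^*(P_x,E)=\Ext^*(k_x,E),\qquad E\in\cA_X.
\end{equation}
Since $\Ext^j(k_x,\cO_X(i))=0$ for $j\le3$, we get
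$$
\Hom(P_x,P_x)=\Hom(k_x,P_x)=\Hom(k_x,k_x)=k.
$$
Thus $P_x$ is indecomposable, and lies in $\cB$ or in $\cB^\perp$. By Lemma~\ref{lemm:dual} the latter is impossible, because
$$
\Ext^4(P_x,\cI_s(1))=\Ext^4(k_x,\cI_s(1))\simeq\Hom(\cI_s,k_x)^*\ne0.
$$
So $P_x\in\cB$ for all $x$. If $E\in\cB^\perp$, then \eqref{eqn:point} gives $\Ext^*(k_x,E)=0$ for all $x$, whence $E=0$.
\end{proof}

\section{Pfaffian cubics: geometry}
\label{sect:geom}

\subsection*{Kernels}
From now on, $V$ is a $6$-dimensional representation of a finite group $G$, and $L\subset\wedge^2V^*$ is a $6$-dimensional subrepresentation. Put
\begin{align*}
X&:=\{[\omega]\in\bP(L)\mid \omega^3=0\},\\
S&:=\{U\in\Gr(2,V)\mid \omega|_U=0\text{ for all }\omega\in L\}.
\end{align*}
Thus $X$ is defined by the Pfaffian, and $S$ is a linear section of the Grassmannian in its Pl\"ucker embedding. {\em Our only assumption is that $X$ is a smooth cubic fourfold.} We write $K_\omega\subset V$ for the kernel of $\omega$, and $\cU$ for the tautological bundle on $S$, with fibers $U_s\subset V$. The following is standard, cf.\ \cite[Section 2]{AL17}.

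\begin{lemm}
\label{lemm:smooth}
For $[\omega]\in X$, the kernel $K_\omega$ has dimension $2$ and is not a point of $S$. The scheme $S$ is a smooth K3 surface.
\end{lemm}

\begin{proof}
Smoothness of $X$ at $[\omega]$ means that $\omega^2\wedge\eta\ne0$ for some $\eta\in L$. This says that $\omega$ has rank $4$ and $\eta|_{K_\omega}\ne0$.

At a point $U=\langle u_1,u_2\rangle$ of $S$, the equation given by $0\ne\omega\in L$ has differential $(v_1,v_2)\mapsto\omega(v_1,u_2)+\omega(u_1,v_2)$. This vanishes only if $U\subset K_\omega$, which we have excluded. So $S$ is a transverse intersection of six hyperplanes with the eightfold $\Gr(2,V)$, whose canonical bundle is $\cO(-6)$. Adjunction and the Lefschetz theorem finish the proof.
\end{proof}

The kernels therefore form a $G$-invariant subbundle $\cK\subset V\otimes\cO_X$ of rank $2$. The subspace in the next lemma appears in \cite{BD85}; the lemma can also be read off from the normal forms in \cite{MM05}.

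\begin{lemm}
\label{lemm:span}
For every line $\ell\subset X$, the kernels $K_\omega$, $[\omega]\in\ell$, span a $4$-dimensional subspace of $V$.
\end{lemm}

\begin{proof}
The bundle $\cQ:=(V\otimes\cO_\ell)/\cK|_\ell$ has rank $4$ and is globally generated, and the forms give an isomorphism $\cQ\simeq\cQ^*(1)$. The degrees of its summands are thus nonnegative and permuted by $d\mapsto1-d$, so $\cQ\simeq\cO^2\oplus\cO(1)^2$. The space of linear forms on $V$ that vanish on all the kernels is $\rH^0(\ell,\cQ^*)$, of dimension $2$.
\end{proof}

\subsection*{Lines}
Smooth rational curves on a K3 surface are rigid, so $S$ contains only finitely many lines and smooth conics. Let $R\subset S$ be their union, and
$$
\Omega\subset S^{[2]}
$$
the $G$-stable dense open set of pairs of distinct points, not both in $R$. Recall that the variety of lines of any smooth cubic fourfold is smooth and irreducible of dimension $4$ \cite{AK77}. The map below was introduced in \cite{BD85}, for general $L$.

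\begin{prop}
\label{prop:lines}
There is an injective $G$-morphism $\varphi\colon\Omega\to F_1(X)$. In particular, $S^{[2]}$ and $F_1(X)$ are $G$-birational.
\end{prop}

\begin{proof}
Let $\{s,t\}\in\Omega$, with $s\notin R$. Then $U_s\cap U_t=0$, since otherwise the line through $s$ and $t$ would lie in $\Gr(2,V)$, hence in $S$. Put $W:=U_s\oplus U_t$, and let $\Pi\subset\bP(\wedge^2W)=\bP^5$ be the linear subspace cut out by $L$. It contains $s$ and $t$, and meets the quadric $\Gr(2,W)$ in $S\cap\Gr(2,W)$. No line or conic in $S$ passes through $s$, so $\Pi$ is a line and
\begin{equation}
\label{eqn:two}
S\cap\Gr(2,W)=\{s,t\}.
\end{equation}
The restriction $L\to\wedge^2W^*$ thus has rank $4$, and we have an exact sequence
\begin{equation}
\label{eqn:LW}
0\to L_W\to L\to U_s^*\otimes U_t^*\to0,\qquad\dim L_W=2.
\end{equation}
A nonzero form $\omega\in L_W$ has the $4$-dimensional isotropic subspace $W$, so it is degenerate. It has rank $4$, so $W$ is maximal isotropic and contains $K_\omega$.

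Now $\varphi(\{s,t\}):=\bP(L_W)$ defines a $G$-morphism to $F_1(X)$. By Lemma~\ref{lemm:span}, $W$ is the span of the kernels along this line, and by \eqref{eqn:two} it determines $\{s,t\}$. In characteristic zero, an injective morphism of irreducible fourfolds is birational.
\end{proof}

\section{Group actions and Hodge structures}
\label{sect:hodge}

This section is not needed for Theorem~\ref{thm:main}. Let $k=\bC$ and $F=F_1(X)$. Denote by $h$ and $\sigma$ the Pl\"ucker classes of $S$ and $F$; primitive second cohomology is their orthogonal complement. The fourfolds $S^{[2]}$ and $F$ are irreducible holomorphic symplectic, and their second cohomology carries the Beauville--Bogomolov form. We use three classical facts.
\begin{itemize}
\item There is a natural orthogonal decomposition of Hodge structures $\rH^2(S^{[2]},\bZ)=\rH^2(S,\bZ)\oplus\bZ\delta$, where $2\delta$ is the class of the divisor of nonreduced subschemes \cite{Bea83}.
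\item The universal line induces a Hodge isometry $\rH^4(X,\bZ)_{\rm pr}(1)\simeq\rH^2(F,\bZ)_{\rm pr}$, where the twist includes a change of sign of the form \cite{BD85}.
\item A birational map of projective irreducible holomorphic symplectic manifolds is an isomorphism outside closed subsets of codimension $\ge2$, and the resulting identification of the groups $\rH^2(-,\bZ)$ is a Hodge isometry \cite[Lemma 2.6 and Section 4]{Huy99}.
\end{itemize}

\begin{prop}
\label{prop:hodge}
There is a primitive isometric embedding of $G$-Hodge structures
$$
\rH^2(S,\bZ)_{\rm pr}\hookrightarrow\rH^4(X,\bZ)_{\rm pr}(1).
$$
\end{prop}

\begin{proof}
The first two identifications are equivariant by naturality. So is $\varphi^*\colon\rH^2(F,\bZ)\simeq\rH^2(S^{[2]},\bZ)$, because the largest open subsets identified by $\varphi$ are $G$-stable. It remains to see that $h^\perp\subset\rH^2(S,\bZ)$ is orthogonal to $\varphi^*\sigma$.

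Write $\varphi^*\sigma=\alpha+m\delta$, with $\alpha\in\rH^2(S,\bZ)$, and pull back to the double cover $\tilde\Omega\subset S\times S$ of $\Omega$. The complement of $\tilde\Omega$ has codimension $2$, so $\rH^2(\tilde\Omega,\bZ)=\rH^2(S,\bZ)^{\oplus2}$, and the pullback is $(\alpha,\alpha)$. By \eqref{eqn:LW}, it is also $c_1(\cU^*\boxtimes\cU^*)=(2h,2h)$. Hence $\alpha=2h$, as required.
\end{proof}

\section{Group actions and Kuznetsov components via scrolls}
\label{sect:scrolls}

For $0\ne u\in V$, let
$$
L_u\subset L,\qquad V_u\subset V
$$
be the two kernels of the pairing $L\times V\to k$, $(\omega,v)\mapsto\omega(u,v)$. Since $\dim L=\dim V$ and $u\in V_u$, we have
\begin{equation}
\label{eqn:dim}
\dim L_u=\dim V_u\ge1.
\end{equation}
Here $\bP(L_u)\subset X$ is the set of forms whose kernel contains $u$, while $\bP(V_u/ku)$ is the linear space of points $s\in S$ with $u\in U_s$.

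If $u\in U_s$ and $\omega\in L$, then the linear form $\omega(u,-)$ vanishes on $U_s$. It therefore defines a $G$-invariant section of the rank $4$ bundle $(V/\cU)^*\otimes\cO(1,1)$ on $\bP(\cU)\times\bP(L)$. Let
$$
\Gamma=\{(s,[u],[\omega])\mid u\in U_s\cap K_\omega\}
$$
be its zero scheme.

\begin{prop}
\label{prop:equiv}
The projection to $S\times\bP(L)$ identifies $\Gamma$ with a $G$-invariant closed subscheme of $S\times X$ satisfying the assumptions of Proposition~\ref{prop:crit}. Consequently, $\rD^b(S)$ and $\cA_X$ are $G$-equivalent.
\end{prop}

\begin{proof}
{\em Embedding.} The scheme-theoretic fiber of $\Gamma$ over $(s,[\omega])$ is the linear space $\bP(U_s\cap K_\omega)$. By Lemma~\ref{lemm:smooth} it is empty or a reduced point, so the proper map $\Gamma\to S\times\bP(L)$ is a closed embedding. Over any ring, if the contraction of $\omega$ with a basis vector $u$ is zero, then so is that of the top form $\omega^3$, and $\omega^3=0$. Thus $\Gamma\subset S\times X$ as schemes.

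\medskip
\noindent{\em Flatness.} The fiber
$$
\Gamma_s\subset\bP(U_s)\times\bP(L)=\bP^1\times\bP^5
$$
is given by four equations of bidegree $(1,1)$, and its fiber over $[u]\in\bP^1$ is $\bP(L_u)$. By \eqref{eqn:dim}, the dimension of $\bP(L_u)$ exceeds by one that of the linear space $\bP(V_u/ku)\subset S$, which contains $s$. The surface $S$ contains no planes and only finitely many lines, and a line $\bP(V_u/ku)$ determines $[u]$. So the fibers of $\Gamma_s\to\bP^1$ are lines, apart from finitely many planes, which occur only if $s\in R$. Every $\Gamma_s$ is therefore a complete intersection of dimension $2$, and $\Gamma$ is flat over $S$, being a relative complete intersection.

\medskip
\noindent{\em Condition} (a). The Koszul complex resolves the ideal of $\Gamma_s$ in $\bP^1\times\bP^5$ by sums of line bundles $\cO(-j,-j)$, $1\le j\le4$. For $|n|\le1$ the bundle $\cO(-j,n-j)$ is acyclic, because of the first factor if $j=1$, and of the second if $j\ge2$. Hence restriction gives $\rH^*(\bP^5,\cO(n))\simeq\rH^*(\Gamma_s,\cO(n))$. By \eqref{eqn:res}, $\cI_s(n)$ is acyclic for $|n|\le1$, i.e., $\cI_s(1)\in\cA_X$.

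\medskip
\noindent{\em Condition} (b). Choose $u\in U_t\setminus U_s$ and a line $\ell\subset\bP(L_u)\subset\Gamma_t$. If $\ell\subset\Gamma_s$, then each kernel along $\ell$ is spanned by $u$ and a vector in $U_s$. All these kernels lie in the $3$-dimensional space $ku+U_s$, contradicting Lemma~\ref{lemm:span}.

\medskip
\noindent{\em Condition} (c). For $s\notin R$, the surface $\Gamma_s$ is a $\bP^1$-bundle over $\bP^1$, hence smooth. The hyperplane classes $f$ of $\bP^1$ and $H$ of $\bP^5$ satisfy $f^2=0$, $fH=1$, $H^2=4$ on $\Gamma_s$. Comparing the embeddings of $\Gamma_s$ in $\bP^1\times\bP^5$ and in $X$, we find
$$
c(\cN_{\Gamma_s/X})=\frac{(1+f+H)^4}{(1+2f)(1+3H)}.
$$
The self-intersection $[\Gamma_s]^2$ is the term of degree two, namely
$$
6(f+H)^2-4(f+H)(2f+3H)+(6fH+9H^2)=36-68+42=10.
$$

Finally, $\Gamma$ is $G$-invariant and $G$ acts linearly on $L$, so the kernel $\cI_\Gamma\otimes\cO_X(1)$ is $G$-linearized.
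\end{proof}

\section{Linearizability}
\label{sect:examples}

\subsection*{Stable linearization}
We keep the setup of Section~\ref{sect:geom}, and recall the argument of \cite[Section 7]{BvBT}.

\begin{prop}
\label{prop:stable}
If $G$ acts faithfully on $X$ and trivially on $\bP^1$, then $X\times\bP^1$ is $G$-birational to $\bP(V)$.
\end{prop}

\begin{proof}
The fibers of the $G$-morphism $\bP(\cK)\to\bP(V)$ are the linear spaces $\bP(L_u)$, which are nonempty by \eqref{eqn:dim}. Both varieties are irreducible of dimension $5$, so the morphism is birational. By Hilbert's Theorem 90 for the Galois extension $k(X)/k(X)^G$, the generic fiber of $\cK$ has a basis of $G$-invariant vectors. Such a basis gives a $G$-birational map $X\times\bP^1\dashrightarrow\bP(\cK)$.
\end{proof}

\subsection*{The Frobenius group of order 42}
The following is \cite[Example 14]{BvBT}; our $V^*$ is called $V$ there.

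\begin{exam}
\label{exam:main}
Let $e_i$, $i\in\bZ/6$, be a basis of $V^*$, and $\zeta$ a primitive seventh root of unity. Put
$$
a(e_i)=\zeta^{5^i}e_i,\qquad b(e_i)=e_{i+1}.
$$
Then $b^{-1}ab=a^5$, and $5$ generates $\bF_7^\times$, so
$$
G:=\langle a,b\rangle=C_7\rtimes C_6=\mathrm{AGL}_1(\bF_7).
$$
For $\lambda\in k^\times$, let $L$ be the span of the six forms
$$
\omega_i:=e_{i-1}\wedge e_{i+1}+\lambda\, e_{i+3}\wedge e_{i+4}.
$$
Since $5^{-1}+5\equiv5^3+5^4\equiv1\pmod 7$, the map $e_i\mapsto\omega_i$ is an isomorphism of representations $V^*\simeq L$. The form $\sum_i(-1)^{i+1}x_i\omega_i$ has the matrix
$$
\begin{pmatrix}
0&-\lambda x_4&-x_2&0&x_6&-\lambda x_3\\
\lambda x_4&0&\lambda x_5&x_3&0&-x_1\\
x_2&-\lambda x_5&0&-\lambda x_6&-x_4&0\\
0&-x_3&\lambda x_6&0&\lambda x_1&x_5\\
-x_6&0&x_4&-\lambda x_1&0&-\lambda x_2\\
\lambda x_3&x_1&0&-x_5&\lambda x_2&0
\end{pmatrix}.
$$
Expanding along the first row, we find that its Pfaffian is $-\lambda p_\lambda$, where
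$$
p_\lambda=\sum_{i\in\bZ/6}x_i^2x_{i+1}+\lambda^2(x_1x_3x_5+x_2x_4x_6).
$$

The cubic $X_\lambda=\{p_\lambda=0\}$ is smooth for all but finitely many $\lambda$, because $\{p_0=0\}$ is smooth. Indeed, suppose that all partial derivatives $2x_ix_{i+1}+x_{i-1}^2$ of $p_0$ vanish. Then the numbers $m_i:=x_i^2x_{i+1}$ satisfy $m_{i-1}=-2m_i$, so $m_i=64m_i$ and $m_i=0$. Hence $x_ix_{i+1}=0$, and $x_{i-1}=0$, for all $i$.
\end{exam}

\begin{rema}
\label{rema:plane}
The form $p_\lambda$ has odd degree and is invariant under $x_i\mapsto x_{i+3}$. So every $X_\lambda$ contains the plane
$$
x_1+x_4=x_2+x_5=x_3+x_6=0.
$$
\end{rema}

Since smooth members exist, Theorem~\ref{thm:main} follows from:

\begin{theo}
\label{thm:precise}
In Example~\ref{exam:main}, let $\lambda\ne0$ be any value for which $X=X_\lambda$ is smooth, and let $S$ be the K3 surface defined by $L$. Then $G$ acts generically freely on $X$ and on $S$, and:
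\begin{enumerate}
\item $X$ is not $G$-birational to $\bP^4$, for any action $G\to\mathrm{PGL}_5(k)$.
\item $X\times\bP^1$, where $G$ acts trivially on $\bP^1$, is $G$-birational to $\bP(V)$.
\item For $k=\bC$, the $G$-Hodge structure $\rH^2(S,\bZ)_{\rm pr}$ embeds primitively and isometrically into $\rH^4(X,\bZ)_{\rm pr}(1)$.
\item $\cA_X$ and $\rD^b(S)$ are $G$-equivalent.
\item $F_1(X)$ and $S^{[2]}$ are $G$-birational.
\end{enumerate}
\end{theo}

\begin{proof}
The element $a$ has distinct eigenvalues on $L$ and on $V$, hence finitely many fixed points on $\bP(L)$ and on $\Gr(2,V)$. So it acts nontrivially on $X$ and on $S$. The normal subgroup $\langle a\rangle$ has prime order and is its own centralizer, so it lies in every nontrivial normal subgroup of $G$. Both actions are therefore faithful, i.e., generically free.

For (1), it suffices to show that every homomorphism $G\to\mathrm{PGL}_5(k)$ kills $a$. The kernel of $\mathrm{SL}_5(k)\to\mathrm{PGL}_5(k)$ is central of order prime to $7$, so an element of order dividing $7$ has a unique lift of order dividing $7$. Let $A$ be this lift of the image of $a$, and $B$ any lift of the image of $b$. By uniqueness, $B^{-1}AB=A^5$. If one primitive seventh root of unity were an eigenvalue of the $5\times5$ matrix $A$, then all six would be. Hence $A=1$.

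Assertions (2), (3), (4), and (5) are Propositions~\ref{prop:stable}, \ref{prop:hodge}, \ref{prop:equiv}, and \ref{prop:lines}, respectively.
\end{proof}

\end{document}
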